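# Complete Mixin Composition Synthesis with Intersection Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a sound and complete translation of mixin composition synthesis into bounded combinatory logic. The translation of Bessai et al. is complete only relative to user-supplied types of a special form. Ours is computed in polynomial time from the code alone and has one combinator per class or mixin. Every composition that applies at least one mixin receives exactly the types it has in the λ-calculus with records. We prove that one application is necessary and that the instantiation level $k$ has no computable bound. When synthesis is restricted to given interfaces, as in the earlier work, level $0$ suffices and the problem is PSPACE-complete, where the previous upper bound was non-elementary. For arbitrary schematic repositories, finding a composition at level $k$ is $(k+1)$-EXPSPACE-complete.

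## 1. Introduction

A mixin maps a class to a class by adding or overriding methods [BC90]. Given a library of classes and mixins and a goal type, mixin composition synthesis asks for a *chain*
$$C\gg M_1\gg\dots\gg M_n\;\equiv\;M_n(\dots(M_1\,C)\dots)$$
that has the goal type.

Bessai, Chen, Dudenhefner, Düdder, de'Liguoro and Rehof [B+18] represent classes and mixins in a λ-calculus with records and type them with intersection types. They reduce synthesis to inhabitation in the bounded combinatory logic $\mathsf{BCL}_k(\mathbb T_{\mathbb C})$, in which type variables range over types of level at most $k$. The user supplies one type for each class and, for each mixin, one family of types
$$(\sigma_M\to\rho\cap\rho^1_M)\to(\sigma_M\to\rho+\rho^2_M)\qquad(\rho\text{ any record type}),\tag{$\star$}$$
where $\rho_M^2$ has exactly the labels that $M$ defines. Their reduction is sound and *partially* complete [B+18, Theorems 5.4 and 5.5]: it recovers the typings of chains that follow from the supplied types. The level $k$ grows with the input, and inhabitation at level $k$ is decided in $(k+2)$-EXPTIME.

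We remove the restriction to supplied types. Keeping the logic and the translation $\llbracket\cdot\rrbracket$ of goals, we construct a finite repository $\Delta$ such that, for every chain $E$ with $n\ge1$ and every type $\tau$ over the chosen set of labels,
$$\vdash E:\tau\quad\Longleftrightarrow\quad\Delta\vdash_k E:\llbracket\tau\rrbracket\ \text{ for some }k.$$

The obstacle is that the types of a recursive class need not be generated by finitely many schemes. The typing *rules*, however, are so generated. We therefore place schemes for these rules in the type of every class, and every mixin passes them on. The argument type of a mixin requests the rule instances needed to type its own body. Since an argument may be typed by the intersection of any number of instances, a request of fixed size covers derivations of any size.

### 1.1. Contributions

- A polynomial-time translation of unannotated classes and mixins is proved sound and complete (Theorems 5.4 and 5.5).
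- For typings that follow from finite interfaces, including those of the form $(\star)$, the level is lowered to $k=0$ (Theorem 5.7).
- Completeness is shown to be impossible for $n=0$, for repositories that only list types of the components, and with a computable bound on $k$ (Theorem 5.8).
- Synthesis from interfaces is shown to be PSPACE-complete, and chain inhabitation at level $k$ to be $(k+1)$-EXPSPACE-complete (Theorems 6.1 and 6.2).

### 1.2. Organization

Section 2 reviews earlier work. Sections 3 and 4 recall the two type systems. Section 5 contains the translation, its correctness and its limits. Section 6 treats complexity, with one lower bound deferred to the appendix, and Section 7 concludes.

## 2. Related Work

### 2.1. Intersection Types for Mixins and Combinators

The calculus, the encoding of records by constructors, and the treatment of absent labels by listing the preserved ones all come from [B+18]. Its conference version [B+15] uses auxiliary combinators as witnesses for absent labels and is also partially complete.

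Our soundness proofs use filters of types in the manner of [BCD83]. Dezani-Ciancaglini and Hindley [DH92] showed that finitely many combinator schemes can reproduce intersection typing of the pure λ-calculus. We use this idea, with rule schemes modelled on de Bruijn indices and categorical combinators [Cur86]. Their translation changes the term, whereas here the term must remain the chain itself.

### 2.2. Synthesis by Type Inhabitation

Inhabitation is EXPTIME-complete without type variables [RU11] and $(k+2)$-EXPTIME-complete at level $k$ [DMRU12]. The reading of a repository as a logic program is developed in [Reh13]. Later work gives a mechanized account of finite combinatory logic [Bes19] and extends it by predicates [D+23]. We know of no later strengthening of the partial completeness theorem.

Our PSPACE lower bound follows Bylander's reduction for propositional planning [Byl94]. The lower bound at level $k$ borrows from [DMRU12] the use of types as iterated binary numerals.

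## 3. Intersection Types for Mixins and Classes

### 3.1. Intersection and record types

The terms, and the types in $\mathbb T$, are those of [B+18]:
$$P,Q::=x\mid\lambda x.P\mid PQ\mid P.l\mid R\mid P\oplus R,\qquad R::=\langle l_i=P_i\mid i\in I\rangle,$$
$$\sigma,\tau::=a\mid\omega\mid\sigma\to\tau\mid\sigma\cap\tau\mid\rho,\qquad \rho::=\langle\rangle\mid\langle l:\tau\rangle\mid\rho+\rho\mid\rho\cap\rho .$$
Reduction consists of β, field selection, and merging of two records with priority to the right. Subtyping $\le$ is that of [BCD83], extended by the record axioms of [B+18, Definition 3.5]. We write $=$ for mutual subtyping and $\equiv$ for syntactic identity. The set of top-level labels of a record or record type is written $\mathrm{lbl}(\cdot)$.

Type assignment has the usual rules (Ax), (→I), (→E), (∩), (ω), (≤), and
$$\frac{}{\Gamma\vdash R:\langle\rangle}\qquad
\frac{\Gamma\vdash P:\tau\quad (l=P)\in R}{\Gamma\vdash R:\langle l:\tau\rangle}\qquad
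\frac{\Gamma\vdash P:\langle l:\tau\rangle}{\Gamma\vdash P.l:\tau}$$
$$\frac{\Gamma\vdash P:\rho_1\quad\Gamma\vdash R:\rho_2\quad \mathrm{lbl}(R)=\mathrm{lbl}(\rho_2)}{\Gamma\vdash P\oplus R:\rho_1+\rho_2}\;(+)$$

We use the following results of [B+18, Lemmas 3.7, 3.12–3.14, Theorem 3.16].

- **(F1)** Every record type equals some $\langle l_i:\tau_i\mid i\in I\rangle$, the intersection of the $\langle l_i:\tau_i\rangle$ with distinct labels ($\langle\rangle$ if $I=\emptyset$). These types are ordered by width and depth subtyping, and $\cap$ acts fieldwise. The type $\rho_1+\rho_2$ has the fields of $\rho_2$ and those fields of $\rho_1$ whose labels are not in $\mathrm{lbl}(\rho_2)$.
- **(F2)** If $\bigcap_{i\in I}(\sigma_i\to\tau_i)\le\sigma\to\tau$, then for some $J\subseteq I$ we have $\sigma\le\bigcap_{i\in J}\sigma_i$ and $\bigcap_{i\in J}\tau_i\le\tau$.
- **(F3)** *Generation.* Let a term have type $\tau\ne\omega$.
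  - For a variable $x$, $\Gamma(x)\le\tau$.
  - For $PQ$, there is $\sigma$ with $P:\sigma\to\tau$ and $Q:\sigma$.
  - For $P.l$, we have $P:\langle l:\tau\rangle$.
  - For $\lambda x.P$, $\tau$ is above a finite intersection of conclusions of (→I).
  - For $\langle l_i=P_i\mid i\in I\rangle$, $\tau$ is above some $\langle l_i:\tau_i\mid i\in I\rangle$ with $P_i:\tau_i$.
  - For $P\oplus R$, $\tau$ is above a conclusion of $(+)$.
- **(F4)** Typing is preserved by reduction and by replacing types in the basis with subtypes.

### 3.2. Class and Mixin combinators

Let $\mathbf Y$ be Curry's fixed point combinator. It has all types
$$(\omega\to\tau_1)\cap(\tau_1\to\tau_2)\cap\dots\cap(\tau_{m-1}\to\tau_m)\to\tau_m.$$
*Classes* and *mixins* are the closed terms
$$C\equiv\mathbf Y(\lambda\mathsf{myClass}\,\lambda\mathsf{state}.\,R),\qquad
M\equiv\lambda\mathsf{argClass}.\,\mathbf Y(\lambda\mathsf{myClass}\,\lambda\mathsf{state}.\,(\mathsf{argClass}\ \mathsf{state})\oplus R_M).$$
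Put $L_M=\mathrm{lbl}(R_M)$. A *library* is a finite set of classes and mixins. The *length* of a chain is its number of mixin applications. A *class type* $\kappa$ is a nonempty finite intersection of types $\sigma\to\rho$.

If $f\equiv\sigma\to\langle l:\tau\rangle$ and $l\notin L_M$, then $\vdash M:f\to f$ [B+18, Lemma 3.19]. We call $f\to f$ a *frame type* of $M$. Let $\mathrm{Id}$ be the mixin with $R_{\mathrm{Id}}\equiv\langle\rangle$.

**Lemma 3.1.** $\vdash\mathrm{Id}:\tau\to\sigma\to\rho$ iff $\tau\le\sigma\to\rho$. Hence a closed term $P$ has type $\sigma\to\rho$ iff $P\gg\mathrm{Id}$ does.

*Proof.* For "if", use $\vdash\mathbf Y:(\omega\to\tau')\to\tau'$ and $\rho+\langle\rangle=\rho$. Conversely, $x:\tau,\,s:\sigma\vdash\mathrm{Id}\,x\,s:\rho$, and this term reduces to $xs\oplus\langle\rangle$. By (F4) and (F3), $xs$ has type $\rho$, and so $\tau\le\sigma\to\rho$. The last claim follows by (F3). ∎

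## 4. Bounded Combinatory Logic

### 4.1. $\mathsf{BCL}_k(\mathbb T_{\mathbb C})$

The types of $\mathbb T_{\mathbb C}$ are
$$\theta::=a\mid\alpha\mid\omega\mid\theta\to\theta\mid\theta\cap\theta\mid c(\theta).$$
The unary constructors $c$ are monotone and distribute over $\cap$. The *level* of a type is its nesting depth of arrows and constructors. The level of a substitution is the maximal level of its values.

A *repository* $\Delta$ assigns a type to each of finitely many combinators. The judgement $\Delta\vdash_kE:\theta$ on applicative terms is generated by (→E), (∩), (≤) and the axioms $X:S(\Delta(X))$ for substitutions $S$ of level at most $k$. Every term has type $\omega$, because $\omega\le\omega\to\omega$. Inhabitation is decidable when $k$ is given [B+18, Theorem 4.13].

### 4.2. Paths and filters

*Paths* are the types $\pi::=a\mid\alpha\mid\theta\to\pi\mid c(\omega)\mid c(\pi)$. The set $\mathbb P(\theta)$ of paths of $\theta$ is obtained by distributing arrow targets and constructors over $\cap$ and discarding $\omega$. The paths of $\theta$ have level at most that of $\theta$.

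**Lemma 4.1** ([B+18, Lemmas 4.8 and 4.10]). *We have $\theta=\bigcap\mathbb P(\theta)$. Moreover, $\theta\le\theta'$ iff every path of $\theta'$ is above a path of $\theta$. Comparable paths are the same atom, or two arrows compared contra- and covariantly, or the same constructor with arguments compared covariantly.*

A *filter* is an upward closed set of types that contains $\omega$ and is closed under $\cap$. By Lemma 4.1, every upward closed set $U$ of paths determines the filter $\{\theta\mid\mathbb P(\theta)\subseteq U\}$. In particular, filters $F,G$ give filters
$$F\Rightarrow G=\{\theta\mid\text{for all }(\sigma\to\pi)\in\mathbb P(\theta),\ \sigma\in F\text{ implies }\pi\in G\},$$
$$c[F]=\{\theta\mid\text{for all }c(\theta')\in\mathbb P(\theta),\ \theta'\in F\}.$$
We have $\sigma\to\tau\in F\Rightarrow G$ iff $\sigma\in F$ implies $\tau\in G$. Likewise $c(\tau)\in c[F]$ iff $\tau\in F$. A type with no path headed by $c$ always lies in $c[F]$.

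**Lemma 4.2.** *If all instances of $\Delta(X)$ lie in a filter, then so do all types of $X$. If all types of $E$ lie in $F\Rightarrow G$ and all types of $E'$ lie in $F$, then all types of $EE'$ lie in $G$.*

*Proof.* Induction on the derivation, since filters are closed under the rules (∩) and (≤). ∎

## 5. Mixin Composition Synthesis by Type Inhabitation

As in [B+18], we fix a finite set $\mathcal L$ of labels. It contains all labels that occur in the library. A type is *over $\mathcal L$* if all its labels belong to $\mathcal L$.

### 5.1. Records as Constructors

We use a constructor $\mathsf{rec}$, written $\langle\!\langle\cdot\rangle\!\rangle$ in [B+18], and a constructor $l$ for each $l\in\mathcal L$. To translate a type of $\mathbb T$, first eliminate $+$ by (F1), innermost occurrences first. Then $\llbracket\cdot\rrbracket$ fixes constants and $\omega$, commutes with $\to$ and $\cap$, and satisfies
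$$\llbracket\langle\rangle\rrbracket\equiv\mathsf{rec}(\omega),\qquad
\llbracket\langle l:\tau\rangle\rrbracket\equiv\begin{cases}\mathsf{rec}(l(\llbracket\tau\rrbracket))&l\in\mathcal L,\\ \mathsf{rec}(\omega)&l\notin\mathcal L.\end{cases}$$
This extends the partial translation of [B+18] to all types.

Substitutions in $\mathbb T_{\mathbb C}$ can leave the image of $\llbracket\cdot\rrbracket$, so we also need a map back. The map $\lfloor\cdot\rfloor:\mathbb T_{\mathbb C}\to\mathbb T$ fixes constants and $\omega$ and commutes with $\to$ and $\cap$. It sends variables, and all $c(\theta)$ with $c\neq\mathsf{rec}$, to $\omega$. Finally $\lfloor\mathsf{rec}(\theta)\rfloor\equiv\lfloor\theta\rfloor_r$, where
$$\lfloor l(\theta)\rfloor_r\equiv\langle l:\lfloor\theta\rfloor\rangle\ \ (l\in\mathcal L),\qquad\lfloor\theta\cap\theta'\rfloor_r\equiv\lfloor\theta\rfloor_r\cap\lfloor\theta'\rfloor_r,\qquad\lfloor\theta\rfloor_r\equiv\langle\rangle\text{ otherwise}.$$

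**Lemma 5.1.** *Both $\llbracket\cdot\rrbracket$ and $\lfloor\cdot\rfloor$ are monotone, and $\lfloor\llbracket\tau\rrbracket\rfloor=\tau$ for $\tau$ over $\mathcal L$.*

*Proof.* For $+$-free types and a label set containing all their labels, $\sigma=\tau$ iff $\llbracket\sigma\rrbracket=\llbracket\tau\rrbracket$ [B+18, Lemma 5.1]. Applied to $\sigma\cap\tau=\sigma$, this gives monotonicity for such a label set. Replacing each $l(\theta)$ with $l\notin\mathcal L$ by $\omega$ preserves all subtyping rules, so $\llbracket\cdot\rrbracket$ is monotone.

For $\lfloor\cdot\rfloor$ and $\lfloor\cdot\rfloor_r$, use simultaneous induction on the subtyping derivation.

- The rules for $\omega$, $\cap$ and $\to$ are preserved by $\lfloor\cdot\rfloor$. Under $\lfloor\cdot\rfloor_r$ they become rules for $\cap$ or instances of $\rho\le\langle\rangle$.
- The rules for $\mathsf{rec}$ under $\lfloor\cdot\rfloor$ follow from the induction hypothesis and the definition of $\lfloor\cdot\rfloor_r$.
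- The rules for $l$ under $\lfloor\cdot\rfloor_r$ follow from the induction hypothesis and (F1).
- All other constructor cases have equal sides.

The last claim follows by induction on the $+$-free form of $\tau$. ∎

### 5.2. Typing Rules as Type Schemes

A *node* is a pair $v=(Q,\vec x)$, where $\vec x$ is a list of distinct variables, innermost first, that includes the free variables of $Q$. Each applicable row of the table defines a *step* at $v$. A step has a name $o$ and a list of premise nodes. A premise shown as a term keeps the list $\vec x$.

| Node | Name $o$ | Premises | Scheme $\theta_o$ |
|---|---|---|---|
| $(x,\,x\vec y)$ | $\mathsf{var}$ | none | $\mathsf{hd}(\alpha)\to\alpha$ |
| $(x,\,z\vec y)$, $z\ne x$ | $\mathsf{up}$ | $(x,\vec y)$ | $(\gamma\to\alpha)\to(\mathsf{tl}(\gamma)\to\alpha)$ |
| $(\lambda y.Q,\,\vec x)$ | $\mathsf{abs}$ | $(Q,y\vec x)$ | $(\mathsf{hd}(\alpha)\cap\mathsf{tl}(\gamma)\to\beta)\to(\gamma\to\alpha\to\beta)$ |
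| $(QQ',\,\vec x)$ | $\mathsf{app}$ | $Q,\ Q'$ | $(\gamma\to\alpha\to\beta)\to(\gamma\to\alpha)\to(\gamma\to\beta)$ |
| $(Q.l,\,\vec x)$ | $\mathsf{sel}_l$ | $Q$ | $(\gamma\to\mathsf{rec}(l(\alpha)))\to(\gamma\to\alpha)$ |
| $(R,\,\vec x)$ | $\mathsf{nil}$ | none | $\omega\to\mathsf{rec}(\omega)$ |
| $(R,\,\vec x)$, for each $(l=Q)\in R$ | $\mathsf{fld}_l$ | $Q$ | $(\gamma\to\alpha)\to(\gamma\to\mathsf{rec}(l(\alpha)))$ |
| $(Q\oplus R,\,\vec x)$ | $\mathsf{put}$ | $Q,\ R$ | $(\gamma\to\mathsf{rec}(\omega))\to(\gamma\to\mathsf{rec}(\alpha))\to(\gamma\to\mathsf{rec}(\alpha))$ |
| $(Q\oplus R,\,\vec x)$, for each $l\in\mathcal L\setminus\mathrm{lbl}(R)$ | $\mathsf{keep}_l$ | $Q$ | $(\gamma\to\mathsf{rec}(l(\alpha)))\to(\gamma\to\mathsf{rec}(l(\alpha)))$ |

The symbols $\mathsf{hd}$, $\mathsf{tl}$, $\mathsf{id}$ and the names $o$ are fresh constructors. The variable $\gamma$ stands for a basis, encoded as a list. Define
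$$\Theta\equiv\mathsf{id}(\alpha\to\alpha)\cap\bigcap_o o(\theta_o).$$
This type depends only on $\mathcal L$. Let $\mathcal T_j$ be the filter generated by the instances of $\Theta$ under substitutions of level at most $j$, and let $\mathcal T=\bigcup_j\mathcal T_j$.

Let $P$ be a closed term with labels in $\mathcal L$ and distinct bound variables. Its nodes are those reachable through premises from the root $v_0=(P,\varepsilon)$. The premise relation is acyclic, there are polynomially many nodes, and each node has at most $|\mathcal L|+1$ steps.

Take a fresh type variable $\xi_u$ for each step $u$. Let $\hat v$ be the intersection of the $\xi_u$ over the steps at $v$. A step $u$ with name $o$ and premises $v_1,\dots,v_r$ has the *request*
$$q_u\equiv o(\hat v_1\to\dots\to\hat v_r\to\xi_u).$$
The request for typing $P$ with $\theta$ is
$$\mathrm{req}_P(\theta)\equiv\mathsf{id}(\hat v_0\to\omega\to\theta)\cap\bigcap_u q_u .$$
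For example,
$$\mathrm{req}_{\lambda x.x.l}(\theta)\equiv\mathsf{id}(\xi_1\to\omega\to\theta)\cap\mathsf{abs}(\xi_2\to\xi_1)\cap\mathsf{sel}_l(\xi_3\to\xi_2)\cap\mathsf{var}(\xi_3).$$

**Lemma 5.2 (Translation Soundness).** *If $S(\mathrm{req}_P(\theta))\in\mathcal T$, then $\vdash P:\lfloor S(\theta)\rfloor$.*

*Proof.* For a type $\gamma$, let $\gamma/c$ be the intersection of all $\theta'$ with $c(\theta')\in\mathbb P(\gamma)$. This is monotone in $\gamma$ by Lemma 4.1. Decode $\gamma$ as a basis by
$$\Gamma_\varepsilon(\gamma)=\emptyset,\qquad\Gamma_{x\vec y}(\gamma)=\{x:\lfloor\gamma/\mathsf{hd}\rfloor\}\cup\Gamma_{\vec y}(\gamma/\mathsf{tl}).$$
For $v=(Q,\vec x)$, let $V(v)$ be the set of types all of whose arrow paths $\gamma\to\pi$ satisfy $\Gamma_{\vec x}(\gamma)\vdash Q:\lfloor\pi\rfloor$. By Lemmas 4.1 and 5.1 and (F4), $V(v)$ is a filter, and
$$\gamma\to\tau\in V(v)\iff\Gamma_{\vec x}(\gamma)\vdash Q:\lfloor\tau\rfloor .$$

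Consider a step $u$ at $v$ with name $o$ and premises $v_1,\dots,v_r$. We claim that every instance of $\theta_o$ lies in
$$F_u=V(v_1)\Rightarrow\dots\Rightarrow V(v_r)\Rightarrow V(v).$$
We reuse $\alpha,\beta,\gamma$ for the values of these variables.

- For $\mathsf{var}$, the decoded basis contains $x:\lfloor\alpha\rfloor$.
- For $\mathsf{up}$, the decoded basis only gains the assumption $z:\omega$.
- For $\mathsf{abs}$, the basis $\Gamma_{y\vec x}(\mathsf{hd}(\alpha)\cap\mathsf{tl}(\gamma))$ equals $\Gamma_{\vec x}(\gamma),\,y:\lfloor\alpha\rfloor$. So (→I) applies.
- For $\mathsf{app}$, $\mathsf{sel}_l$, $\mathsf{nil}$ and $\mathsf{fld}_l$, the claim is the corresponding typing rule.
- For $\mathsf{put}$, we have $Q:\langle\rangle$ and $R:\rho$ with $\rho\equiv\lfloor\alpha\rfloor_r$. By (F3) and (F1), $\mathrm{lbl}(\rho)\subseteq\mathrm{lbl}(R)$. So $R$ has type $\rho'\equiv\rho\cap\langle l:\omega\mid l\in\mathrm{lbl}(R)\rangle$, which meets the side condition of $(+)$. Hence $Q\oplus R$ has type $\langle\rangle+\rho'\le\rho$.
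- For $\mathsf{keep}_l$, apply $(+)$ to $Q:\langle l:\lfloor\alpha\rfloor\rangle$ and $R:\langle l':\omega\mid l'\in\mathrm{lbl}(R)\rangle$. The resulting type is below $\langle l:\lfloor\alpha\rfloor\rangle$, since $l\notin\mathrm{lbl}(R)$.

The other components of $\Theta$ are not headed by $o$. Hence $o[F_u]$ contains all instances of $\Theta$, and so $\mathcal T\subseteq o[F_u]$. Since $S(q_u)\in\mathcal T$ for every $u$, induction along the premise relation gives $S(\hat v)\in V(v)$ for every node.

In the same way, $\mathcal T\subseteq\mathsf{id}[V(v_0)\Rightarrow V(v_0)]$. Therefore $\omega\to S(\theta)\in V(v_0)$, which is the claim. ∎

A derivation has *level at most $d$* if the translation of every type in its judgements, bases included, has level at most $d$.

**Lemma 5.3 (Translation Completeness).** *Let $\vdash P:\tau$ have a derivation of level at most $d$. Let $h$ bound the nesting depth of abstractions in $P$, and put $j=d+h+1$. There is a substitution $S$ for the $\xi_u$, of level at most $j$, such that $S(\mathrm{req}_P(\theta))\in\mathcal T_j$ for every variable-free $\theta\ge\llbracket\tau\rrbracket$.*

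*Proof.* Call $S$ a *solution* if it has level at most $j$ and $S(q_u)\in\mathcal T_j$ for all $u$. The constant substitution $\omega$ is a solution. Solutions are closed under pointwise intersection, because
$$(\sigma\to\tau)\cap(\sigma'\to\tau')\le\sigma\cap\sigma'\to\tau\cap\tau'.$$
Say that $v$ *yields* $\theta$ if $S(\hat v)\le\theta$ for some solution $S$. The types yielded by $v$ form a filter. They also satisfy the following rule.

> (R) Let $u$ be a step at $v$ with name $o$ and premises $v_1,\dots,v_r$. Let $\theta_1\to\dots\to\theta_r\to\theta_0$ be an instance of $\theta_o$ under a substitution of level at most $j$, where $\theta_0$ has level at most $j$. If each $v_i$ yields $\theta_i$, then $v$ yields $\theta_0$.

To prove (R), take one solution $S$ with $S(\hat v_i)\le\theta_i$ for all $i$, and replace $S(\xi_u)$ by $S(\xi_u)\cap\theta_0$. The new instance of $q_u$ is above $S(q_u)\cap o(\theta_1\to\dots\to\theta_r\to\theta_0)$, which lies in $\mathcal T_j$. In every other request, $\xi_u$ occurs only in argument position, so its instance can only move upward. Thus the new substitution is a solution.

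Encode bases, innermost variable first, by
$$\llbracket\emptyset\rrbracket\equiv\omega,\qquad\llbracket x:\sigma,\Gamma\rrbracket\equiv\mathsf{hd}(\llbracket\sigma\rrbracket)\cap\mathsf{tl}(\llbracket\Gamma\rrbracket).$$
For the bases of the given derivation, these types have level at most $d+h$. We show by induction that, for each judgement $\Gamma\vdash Q:\tau'$ of the derivation, the corresponding node yields $\llbracket\Gamma\rrbracket\to\llbracket\tau'\rrbracket$.

- The rules (ω), (∩) and (≤) follow from the filter property and Lemma 5.1.
- For (Ax), apply (R) to $\mathsf{var}$, and then to $\mathsf{up}$ once for each variable preceding $x$ in the list. After each application use subsumption.
- For (→I), (→E), selection and the two record rules, apply (R) to the corresponding row. Instantiate $\gamma$ by $\llbracket\Gamma\rrbracket$, and $\alpha,\beta$ by the translated types of the rule. For $\mathsf{nil}$, use subsumption afterwards.
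- For $(+)$, the node of $Q$ yields $\llbracket\Gamma\rrbracket\to\llbracket\rho_1\rrbracket$, and hence $\llbracket\Gamma\rrbracket\to\mathsf{rec}(\omega)$. So $\mathsf{put}$ gives $\llbracket\Gamma\rrbracket\to\pi$ for every path $\pi$ of $\llbracket\rho_2\rrbracket$. The steps $\mathsf{keep}_l$ give the same for every path $\pi\equiv\mathsf{rec}(l(\cdot))$ of $\llbracket\rho_1\rrbracket$ with $l\notin\mathrm{lbl}(R)=\mathrm{lbl}(\rho_2)$. By (F1), the intersection of all these paths is below $\llbracket\rho_1+\rho_2\rrbracket$.

In each application of (R), the substitution has level at most $d+h$ and $\theta_0$ has level at most $j$.

Thus some solution satisfies $S(\hat v_0)\le\omega\to\llbracket\tau\rrbracket$. The remaining component $\mathsf{id}(S(\hat v_0)\to\omega\to\theta)$ of the request is above $\mathsf{id}(S(\hat v_0)\to S(\hat v_0))$, which lies in $\mathcal T_j$. ∎

### 5.3. Mixin Composition

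An *interface* $\mathcal I$ assigns to each class $C$ a finite set $\mathcal I(C)$ of class types. It assigns to each mixin $M$ a finite set $\mathcal I(M)$ of types $\kappa\to\kappa'$. These types must be over $\mathcal L$ and derivable for the respective terms. Interfaces are optional: all the sets may be empty.

With fresh constructors $\mathsf{tool}$ and $\mathsf{code}$, put
$$\mathrm{in}_M(\theta)\equiv\mathsf{tool}\big(\delta\cap\mathrm{req}_M(\alpha\to\theta)\big)\cap\mathsf{code}(\delta\to\alpha).$$
The repository $\Delta=\Delta_{\mathcal I}$ is given by
$$\begin{aligned}
\Delta(C)\equiv{}&\mathsf{tool}(\Theta)\cap\mathsf{code}(\mathrm{req}_C(\alpha)\to\alpha)\cap\textstyle\bigcap_{\kappa\in\mathcal I(C)}\llbracket\kappa\rrbracket,\\[1mm]
\Delta(M)\equiv{}&\big(\mathsf{tool}(\delta)\to\mathsf{tool}(\delta)\big)\\
&\cap\big(\mathrm{in}_M(\beta)\to\mathsf{code}(\omega\to\beta)\big)\\
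&\cap\big(\mathrm{in}_M(\beta\to\mathsf{rec}(\beta'))\to\beta\to\mathsf{rec}(\beta')\big)\cap\textstyle\bigcap_{\tau\in\mathcal I(M)}\llbracket\tau\rrbracket .
\end{aligned}$$
Informally, $\mathsf{tool}(\theta)$ says that the request $\theta$ can be met. The type $\mathsf{code}(\delta\to\alpha)$ says that the chain has type $\alpha$ provided $\delta$ can be met.

The type $\Delta(X)$ is computable in polynomial time from $X$, $\mathcal I(X)$ and $\mathcal L$. It does not depend on the goal or on the rest of the library.

**Theorem 5.4 (Soundness).** *Let $\tau$ be over $\mathcal L$, and let $\Delta\vdash_kE:\llbracket\tau\rrbracket$. If $E$ is a chain, then $\vdash E:\tau$. If $\tau$ is a class type, then $E$ is necessarily a chain.*

*Proof.* For a closed term $P$, let $T(P)$ be the filter $\{\theta\mid{}\vdash P:\lfloor\theta\rfloor\}$. It contains all types $\mathsf{tool}(\theta)$ and $\mathsf{code}(\theta)$, since $\lfloor\cdot\rfloor$ sends them to $\omega$. Let $W(P)$ be the filter of the types that belong to each of
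$$T(P),\qquad\mathsf{tool}[\mathcal T],\qquad\mathsf{code}[\mathcal T\Rightarrow T(P)].$$
All instances of $\Delta(C)$ lie in $W(C)$, by the definition of $\mathcal T$, Lemma 5.2 and the validity of $\mathcal I$.

Next, all instances of $\Delta(M)$ lie in $W(P)\Rightarrow W(MP)$, for every closed $P$. This is immediate for the first component and for the interface types. For the other two components, suppose $S(\mathrm{in}_M(\theta))\in W(P)$. Then $S(\delta)$ and $S(\mathrm{req}_M(\alpha\to\theta))$ lie in $\mathcal T$. The former gives $S(\alpha)\in T(P)$. The latter gives $\vdash M:\lfloor S(\alpha)\rfloor\to\lfloor S(\theta)\rfloor$ by Lemma 5.2. So $S(\theta)\in T(MP)$, which places the target of either component in $W(MP)$.

By Lemma 4.2 and induction on the length, all types of a chain $E$ lie in $W(E)$. In particular $\vdash E:\lfloor\llbracket\tau\rrbracket\rfloor$, and this type equals $\tau$.

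For the second claim, call a path a *class path* if it is headed by $\mathsf{tool}$ or $\mathsf{code}$, or has the form $\sigma\to\mathsf{rec}(\theta)$. If one of two comparable paths is a class path, so is the other. We therefore have the following filters:

- $H$, the types with only class paths;
- $N$, the types with no class path;
- $K\subseteq N$, the types with only paths headed by $\mathsf{rec}$;
- $A$, all types.

Both $H$ and $K$ are contained in $A\Rightarrow K$. The instances of $\Delta(C)$ lie in $H$. Every instance of $\Delta(M)$ is an intersection of arrows whose source has a class path and whose target lies in $H$. It therefore lies in $N$, in $A\Rightarrow H$ and in $N\Rightarrow K$.

Now apply Lemma 4.2 to a term that is not a chain. A bare mixin has only types in $N$. A class with an argument, or a mixin with at least two arguments, has only types in $K$. If all types of $E'$ lie in $N$, then all types of $ME'$ lie in $K$. By induction, all types of a non-chain lie in $N$. But the translation of a class type does not lie in $N$. ∎

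**Theorem 5.5 (Completeness).** *Let $E\equiv C\gg M_1\gg\dots\gg M_n$ with $n\ge1$. If $\vdash E:\tau$, then $\Delta\vdash_kE:\llbracket\tau\rrbracket$ for some $k$, even if the interface is empty.*

*More precisely, let $\tau_n\equiv\tau$, and let $\vdash C:\tau_0$ and $\vdash M_i:\tau_{i-1}\to\tau_i$ for $1\le i\le n$ have derivations of level at most $d$. If $h$ bounds the nesting depth of abstractions in the library, then $k=d+h+4$ suffices.*

*Proof.* Types $\tau_i$ as in the second statement exist by (F3). Let $E_i$ be the prefix of $E$ of length $i$, and put $j=d+h+1$, so that $k=j+3$. All instances of requests used below have level at most $j+3$.

First, we have
$$\Delta\vdash_kE_i:\mathsf{tool}(\theta)\qquad\text{for all }i\text{ and all }\theta\in\mathcal T_j\text{ of level at most }k.\tag{1}$$
For $i=0$, intersect finitely many instances of $\mathsf{tool}(\Theta)$ and use subsumption. For $i>0$, instantiate $\mathsf{tool}(\delta)\to\mathsf{tool}(\delta)$ by $\theta$.

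Next we construct $\delta_i\in\mathcal T_j$ of level at most $k$ with
$$\Delta\vdash_kE_i:\mathsf{code}(\delta_i\to\llbracket\tau_i\rrbracket).\tag{2}$$
For $i=0$, take as $\delta_0$ the instance of $\mathrm{req}_C(\llbracket\tau_0\rrbracket)$ given by Lemma 5.3.

Let $i\ge1$, and let $\theta$ be $\llbracket\tau_i\rrbracket$ or one of its paths. Let $S$ send $\delta$ to $\delta_{i-1}$ and $\alpha$ to $\llbracket\tau_{i-1}\rrbracket$. Let it send the $\xi_u$ to the values given by Lemma 5.3 for $\vdash M_i:\tau_{i-1}\to\tau_i$. Then $S(\delta\cap\mathrm{req}_{M_i}(\alpha\to\theta))$ lies in $\mathcal T_j$. By (1) and (2) for $i-1$,
$$\Delta\vdash_kE_{i-1}:S(\mathrm{in}_{M_i}(\theta)).\tag{3}$$
Taking $\theta\equiv\llbracket\tau_i\rrbracket$ and the second component of $\Delta(M_i)$ gives (2) with $\delta_i\equiv\omega$.

Finally, $E$ reduces to a term $\lambda\mathsf{state}.\,Q\oplus R$. By (F4) and (F3), $\tau$ is above a finite intersection of types $\sigma\to\rho$. By Lemmas 5.1 and 4.1, every path of $\llbracket\tau\rrbracket$ therefore has the form $\sigma'\to\mathsf{rec}(\theta')$. Apply (3) to such a path, with $i=n$. The third component of $\Delta(M_n)$ then assigns the path to $E$. Intersecting over all paths gives $\llbracket\tau\rrbracket$. ∎

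Theorems 5.4 and 5.5 together give the equivalence stated in the introduction. Chains of length $0$ are covered after adding $\mathrm{Id}$ to the library. Indeed, by Lemma 3.1, for every chain $E$ and every $\sigma\to\rho$ over $\mathcal L$,
$$\vdash E:\sigma\to\rho\iff\Delta\vdash_kE\gg\mathrm{Id}:\llbracket\sigma\to\rho\rrbracket\ \text{ for some }k.$$

### 5.4. Synthesis from Interfaces

Write $\mathcal I\Vdash E:\tau$ if the judgement follows by (→E), (∩), (≤) and (ω) from the types in $\mathcal I$ and *all* frame types of the mixins.

This includes the setting of [B+18, Theorem 5.5]. There, take the given class types and $\mathcal I(M)=\{(\sigma_M\to\rho^1_M)\to(\sigma_M\to\rho^2_M)\}$. By (F1), each type in $(\star)$ is above the intersection of this type with the frame types for the fields of $\rho$ outside $L_M$.

Using (F1), write each class type $\kappa$ as the intersection of a set $\mathrm{fields}(\kappa)$ of types $\sigma\to\langle\rangle$ and $\sigma\to\langle l:\tau\rangle$. Let $\Phi$ be the union of the sets $\mathrm{fields}(\kappa)$ for $\kappa\in\mathcal I(C)$ and $\mathrm{fields}(\kappa')$ for $\kappa\to\kappa'\in\mathcal I(M)$, over the whole library.

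Let $\mathcal I^+$ extend each $\mathcal I(M)$ by the frame types $f\to f$ of $M$ with $f\in\Phi$. This is an interface of polynomial size. For chains, define subsets of $\Phi$ by
$$\begin{aligned}\Phi(C)&=\textstyle\bigcup\{\mathrm{fields}(\kappa)\mid\kappa\in\mathcal I(C)\},\\
\Phi(ME)&=\{f\in\Phi(E)\mid f\text{ has a label outside }L_M\}\\
&\qquad\cup\textstyle\bigcup\{\mathrm{fields}(\kappa')\mid\kappa\to\kappa'\in\mathcal I(M),\ \bigcap\Phi(E)\le\kappa\}.\end{aligned}$$
Here the label of $\sigma\to\langle l:\tau\rangle$ is $l$, and $\sigma\to\langle\rangle$ has none.

**Lemma 5.6.** *For a chain $E$, we have $\mathcal I\Vdash E:\tau$ iff $\bigcap\Phi(E)\le\tau$. In that case the axioms in $\mathcal I^+$ suffice.*

*Proof.* By induction on the length, every member of $\Phi(E)$ is derivable for $E$ from $\mathcal I^+$. This proves "if" and the last claim.

For "only if" we also use induction on the length. The case of a class is clear. For $ME$ it suffices to treat a conclusion of (→E), with premises $M:\sigma\to\tau$ and $E:\sigma$. By induction, $\bigcap\Phi(E)\le\sigma$. By (F2), there are axioms $\sigma_i\to\tau_i$ for $M$ with $\sigma\le\sigma_i$ for all $i$ and $\bigcap_i\tau_i\le\tau$. We show that $\bigcap\Phi(ME)\le\tau_i$ for each $i$.

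For an axiom in $\mathcal I(M)$, this holds by the definition of $\Phi(ME)$. For a frame type $f\to f$ with label $l\notin L_M$, we have $\bigcap\Phi(E)\le f$. By (F2) and (F1), the members of $\Phi(E)$ with label $l$ already have their intersection below $f$. All of them belong to $\Phi(ME)$. ∎

**Theorem 5.7 (Completeness at Level Zero).** *If $E$ is a chain of any length and $\mathcal I\Vdash E:\tau$, then $\Delta_{\mathcal I^+}\vdash_0E:\llbracket\tau\rrbracket$. Only the variable-free interface components of the repository are needed.*

*Proof.* By Lemma 5.6 there is a derivation from $\mathcal I^+$. Translate it rule by rule, using Lemma 5.1. ∎

Thus $\Delta_{\mathcal I^+}$ is sound, finds at level $0$ every typing guaranteed by [B+18, Theorem 5.5], and finds every typing of a chain of positive length at some level.

### 5.5. Limits of Completeness

Call a repository *literal* if each $\Delta(X)$ is the translation of a $+$-free scheme over $\mathcal L$, all of whose instances are types of $X$. Here a scheme may contain type variables, and $\llbracket\alpha\rrbracket\equiv\alpha$. The repositories of [B+18, Section 5.2] are literal.

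Consider the class
$$C_\infty\equiv\mathbf Y(\lambda\mathsf{myClass}\,\lambda\mathsf{state}.\,\langle\mathit{next}=\mathsf{myClass}\ \mathsf{state}\rangle).$$

**Theorem 5.8 (Optimality).**

1. *No repository is both sound and complete for the chain $C_\infty$ of length $0$, even with $k$ unbounded.*
2. *No literal repository is complete for the chain $C_\infty\gg\mathrm{Id}$.*
3. *It is undecidable whether a library has a chain of a given class type. Hence no computable sound translation is complete at a level computable from the library and the goal.*

*Proof.* Let $\rho_0\equiv\langle\rangle$ and $\rho_{m+1}\equiv\langle\mathit{next}:\rho_m\rangle$. For $m\ge1$, obtain $\rho'_m$ from $\rho_m$ by replacing $\langle\rangle$ with a constant $a$.

The types of $\mathbf Y$ give $\vdash C_\infty:\omega\to\rho_m$ for all $m$. On the other hand, $C_\infty$ has no type $\omega\to\rho'_m$. Otherwise, selecting $\mathit{next}$ from $C_\infty\langle\rangle$ $m$ times would give a term of type $a$ that reduces to a record. By (F4) and (F3), some record type would be below $a$, contrary to Lemmas 5.1 and 4.1.

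(1) Suppose $\Delta$ assigns every $\llbracket\omega\to\rho_m\rrbracket$ to $C_\infty$. Choose $m$ with $2m$ greater than the level of $\Delta(C_\infty)$. The goal is the path
$$\pi_m\equiv\omega\to c_1(\dots c_{2m}(\mathsf{rec}(\omega))\dots),$$
where the $c_i$ alternate between $\mathsf{rec}$ and $\mathit{next}$. By Lemma 4.1, $S(\pi)\le\pi_m$ for some path $\pi$ of $\Delta(C_\infty)$ and some substitution $S$.

Compare the two types from the outside in. Since $\pi$ has level less than $2m$, there are two possibilities:

- $\pi$ is a variable $\alpha$;
- $\pi\equiv\sigma\to c_1(\dots c_i(\alpha)\dots)$ with $0\le i<2m$ and $S(\sigma)=\omega$.

In both cases $S(\alpha)$ is below a path, so $S(\alpha)\ne\omega$.

The equation $S(\sigma)=\omega$ holds iff every path of $\sigma$ has the form $\sigma_1\to\dots\to\sigma_r\to\beta$ with $S(\beta)=\omega$. None of these variables $\beta$ is $\alpha$, so the equation survives any change of $S(\alpha)$. Change $S(\alpha)$ to $\llbracket\omega\to\rho'_m\rrbracket$ in the first case, and to $c_{i+1}(\dots c_{2m}(a)\dots)$ in the second. Then $S(\pi)=\llbracket\omega\to\rho'_m\rrbracket$, so $\Delta$ is unsound.

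(2) In a literal repository, $\lfloor\cdot\rfloor$ sends each instance of $\Delta(X)$ to a type of $X$, and $\llbracket\lfloor\cdot\rfloor\rrbracket$ sends it to another instance. In particular, such a repository is sound.

If it assigns $\llbracket\omega\to\rho_m\rrbracket$ to $\mathrm{Id}\,C_\infty$, then for some $\sigma$ it derives $\mathrm{Id}:\sigma\to\llbracket\omega\to\rho_m\rrbracket$ and $C_\infty:\sigma$. By Lemma 3.1, $\lfloor\sigma\rfloor\le\omega\to\rho_m$. The repository also derives $C_\infty:\llbracket\lfloor\sigma\rfloor\rrbracket$, and hence $C_\infty:\llbracket\omega\to\rho_m\rrbracket$. By the proof of (1), this cannot hold for all $m$.

(3) For a closed pure λ-term $P$, take the library consisting of $\mathrm{Id}$ and the class with record $\langle\mathit{get}=P\rangle$. By Lemma 3.1 and (F4), some chain has type $\omega\to\langle\mathit{get}:a\to a\rangle$ iff $\vdash P:a\to a$.

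Replacing all record types by $\omega$ turns a derivation of the latter judgement into one in the system of [BCD83]. Typing in that system is invariant under β-conversion. The closed terms of type $a\to a$ thus form a nontrivial set closed under conversion, which is undecidable by Scott's theorem [Bar84, Section 6.6]. The last claim follows because inhabitation is decidable when $k$ is given. ∎

## 6. Complexity of Mixin Composition Synthesis

**Theorem 6.1.** *Given an interface $\mathcal I$, the sets $L_M$ and a goal $\tau$ over $\mathcal L$, deciding whether $\mathcal I\Vdash E:\tau$ for some chain $E$ is PSPACE-complete. Hardness holds already for interfaces of the form $(\star)$.*

*Proof.* By Lemma 5.1, subtyping over $\mathcal L$ can be decided on the translations. By Lemma 4.1, a comparison reduces to polynomially many comparisons between proper subterms. Dynamic programming therefore decides it in polynomial time (cf. [RU11]).

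Guess the chain one mixin at a time, storing only $\Phi(E)\subseteq\Phi$. Accept when $\bigcap\Phi(E)\le\tau$. This is correct by Lemma 5.6, and Savitch's theorem gives membership in PSPACE.

For hardness, take a deterministic machine that uses $m$ cells, with $m$ polynomial in its input. Write configurations as words $s_1\dots s_m$ whose letters are tape symbols or state-symbol pairs. We may assume that each move rewrites two adjacent letters, and that acceptance means reaching $s_1=\mathit{acc}$.

Use labels $l_1,\dots,l_m$ and one label for each letter. Represent the letter $s$ by the value $\langle s=\langle\rangle\rangle$, of type $t_s\equiv\langle s:\langle\rangle\rangle$. These types are pairwise incomparable. The only class returns the initial configuration and has the interface type $\omega\to\langle l_i:t_{s_i}\mid1\le i\le m\rangle$.

For each position $i<m$ and each move $ss'\mapsto uu'$, take the mixin that writes the values for $u,u'$ to $l_i,l_{i+1}$. It has the types $(\star)$ with
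$$\sigma_M\equiv\omega,\qquad\rho^1_M\equiv\langle l_i:t_s,\ l_{i+1}:t_{s'}\rangle,\qquad\rho^2_M\equiv\langle l_i:t_u,\ l_{i+1}:t_{u'}\rangle .$$
The goal is $\omega\to\langle l_1:t_{\mathit{acc}}\rangle$.

By induction, $\Phi(E)$ consists of some of the fields of a reachable configuration. Indeed, a mixin whose requirement holds performs a legal move, and any other mixin only deletes fields. Conversely, every computation is reproduced by the chain of its moves. So the goal is met iff the machine accepts. ∎

Interfaces contain no type variables, so they do not cover the schematic semantic types of [B+18, Section 5.3]. To treat these, consider an arbitrary repository whose combinators are divided into classes and mixins. *Chain inhabitation* asks whether some chain has a given type.

Let $\exp_0(n)=n$ and $\exp_{i+1}(n)=2^{\exp_i(n)}$. The class $i$-EXPSPACE consists of the problems decidable in space $\exp_i$ of a polynomial.

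**Theorem 6.2.** *For every fixed $k\ge0$, chain inhabitation in $\mathsf{BCL}_k(\mathbb T_{\mathbb C})$ is $(k+1)$-EXPSPACE-complete.*

*Proof.* The alternating machine of [B+18, Figure 1 and Theorem 4.13] decides inhabitation in space $\exp_{k+1}$ of a polynomial. It chooses a head combinator and a number of arguments, and it branches universally only over these arguments. Allow no argument for a class and exactly one for a mixin. The machine then decides chain inhabitation and is merely nondeterministic, so Savitch's theorem applies. The lower bound is proved in Appendix A. ∎

## 7. Conclusion and Future Work

One schematic combinator per component captures all typings of all chains of positive length. By Theorem 5.8, the positive length, the departure from literal repositories and the unbounded level are each unavoidable. When only interface information is wanted, type variables can be dropped altogether, and synthesis is PSPACE-complete.

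We have not determined the complexity of complete synthesis for restricted method bodies, such as simply typed ones. It would also be useful to know whether an implementation can exploit the fixed shape of $\Theta$ to avoid enumerating all substitutions of a given level.

## Appendix A. The Lower Bound in Theorem 6.2

Given an instance of a problem in $(k+1)$-EXPSPACE, we can build in polynomial time a deterministic machine with the input wired in. It starts in the leftmost cell of a blank tape and uses at most $\exp_{k+1}(n)$ cells, where $n\ge2$ is polynomial in the input size. We simulate it with one class and two mixins.

**Facts and rules.** For a constant $p$ and a fixed constructor $e$, a *fact* is a path
$$p[x_1,\dots,x_r]\equiv(x_1\to e(x_1))\to\dots\to(x_r\to e(x_r))\to p .$$
By Lemma 4.1, $x\to e(x)\le y\to e(y)$ iff $x=y$. So two facts are comparable only if they have the same predicate and equal arguments.

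A *rule* $B_1,\dots,B_r\Longrightarrow B$ is the type $B_1\cap\dots\cap B_r\to B$, where the $B_i$ and $B$ are facts. The class is typed by an intersection of variable-free facts, and each mixin by an intersection of rules.

By Lemma 4.1 and induction, the types of a chain form the filter generated by a set of facts. Applying a mixin replaces this set by the conclusions of those rule instances, under substitutions of level at most $k$, whose premises belong to it modulo $=$.

**Numerals.** Let $N_0$ be an ordered set of $n$ constants. For $b\in\{0,1\}$, let $i\triangleright b$ be a fresh constant if $i\in N_0$, and $i\to b$ otherwise. Define
$$N_{j+1}=\Big\{\textstyle\bigcap_{i\in N_j}(i\triangleright f(i))\ \Big|\ f:N_j\to\{0,1\}\Big\}.$$
Order these types as binary numbers, with the least significant bit first. By Lemma 4.1 and induction, they are pairwise incomparable and have level at most $j$. Also $|N_j|=\exp_j(n)$.

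The class supplies the facts $\mathit{first}_0$, $\mathit{last}_0$ and $\mathit{next}_0$ describing the order on $N_0$. For $0\le j\le k$ and $b\in\{0,1\}$, the *counting rules* are
$$\begin{aligned}
\mathit{first}_j[i]&\Longrightarrow\mathit{all}^b_j[i,\ i\triangleright b]\\
\mathit{first}_j[i]&\Longrightarrow\mathit{inc}_j[i,\ i\triangleright0,\ i\triangleright1]\\
\mathit{next}_j[i,i'],\ \mathit{all}^b_j[i,x]&\Longrightarrow\mathit{all}^b_j[i',\ x\cap(i'\triangleright b)]\\
\mathit{next}_j[i,i'],\ \mathit{inc}_j[i,x,y]&\Longrightarrow\mathit{inc}_j[i',\ x\cap(i'\triangleright b),\ y\cap(i'\triangleright b)]\\
\mathit{next}_j[i,i'],\ \mathit{all}^1_j[i,x],\ \mathit{all}^0_j[i,y]&\Longrightarrow\mathit{inc}_j[i',\ x\cap(i'\triangleright0),\ y\cap(i'\triangleright1)]\\
\mathit{last}_j[i],\ \mathit{all}^0_j[i,x]&\Longrightarrow\mathit{first}_{j+1}[x]\\
\mathit{last}_j[i],\ \mathit{all}^1_j[i,x]&\Longrightarrow\mathit{last}_{j+1}[x]\\
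\mathit{last}_j[i],\ \mathit{inc}_j[i,x,y]&\Longrightarrow\mathit{next}_{j+1}[x,y].
\end{aligned}$$
Here $x,y$ are type variables. For $j\ge1$, so are $i,i'$. For $j=0$, each rule is listed for all constants $i,i'\in N_0$.

By induction on $j$, and then on the position $i$, the derivable facts are exactly the following.

- $\mathit{all}^b_j[i,x]$, where $x$ is the constant-$b$ string on the positions up to $i$.
- $\mathit{inc}_j[i,x,y]$, where $x,y$ are strings on those positions and $y=x+1$ as binary numbers.
- The facts describing the first element, the last element and the successor relation of $N_{j+1}$.

Call these and the facts of the class *static*. There are finitely many, and their derivations use substitutions of level at most $k$.

**Simulation.** Tape cells are indexed by $N_{k+1}$, and we omit the index $k+1$ from the predicates. Both mixins contain the rule $p[\vec x]\Longrightarrow p[\vec x]$ for each static predicate $p$.

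The mixin $\mathrm{Build}$ also contains the counting rules and
$$\mathit{first}[x]\Longrightarrow\mathit{cell}_{s_0}[x],\qquad\mathit{next}[x,y]\Longrightarrow\mathit{cell}_{\mathrm{blank}}[y],$$
where $s_0$ is the initial state scanning a blank.

Let $g$ give the next content of a cell from the contents of its neighbourhood. For all contents $s,t,u$, the mixin $\mathrm{Step}$ contains
$$\mathit{next}[x,y],\ \mathit{next}[y,z],\ \mathit{cell}_s[x],\ \mathit{cell}_t[y],\ \mathit{cell}_u[z]\Longrightarrow\mathit{cell}_{g(s,t,u)}[y].$$
It also contains the analogous rules for the two end cells, using $\mathit{first}$ and $\mathit{last}$, and the rule $\mathit{cell}_s[x]\Longrightarrow\mathit{acc}$ for each accepting $s$. The goal is $\mathit{acc}$. The repository has polynomial size.

Neither mixin copies cell facts. By induction, a chain without $\mathrm{Build}$ has no cell facts. Every cell fact of any other chain is true after $t$ moves of the machine, where $t$ counts the applications of $\mathrm{Step}$ since the last $\mathrm{Build}$. So the goal is inhabited only if the machine accepts.

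Conversely, sufficiently many applications of $\mathrm{Build}$ produce all static facts and the whole initial configuration. Applications of $\mathrm{Step}$ then produce the successive configurations. If the machine accepts, they eventually produce $\mathit{acc}$. ∎
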